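\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\surf}{{\cal L}}
\newcommand{\cC}{{\cal C}}
\newcommand{\Id}{{\bf 1}}
\newcommand{\q}{{\bf q}}
\newcommand{\B}{\mathbb{B}}

\begin{document}

\title{Riemann--Hilbert problem with an irregular singularity for Hurwitz Frobenius manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} A short proof is given of Shramchenko's theorem that Laplace integrals of the canonical bidifferential solve the non-Fuchsian linear system of a Hurwitz Frobenius manifold and have the prescribed asymptotics. All assertions of the theorem are read off from the principal parts of one vector-valued meromorphic function on the Riemann surface. The variational formulas, the action of the unit and Euler vector fields and the saddle-point method are not used. The asymptotics is obtained with an error bound valid in the whole half-plane.

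\section{Introduction}

Dubrovin \cite{2D,Painleve} associated to a semisimple Frobenius manifold with canonical coordinates $\la_1,\dots,\la_n$ the linear system
\begin{align}
\frac{\pd\Psi}{\pd z}&=\Big(U+\frac1z V\Big)\Psi, \qquad V:=[\Gamma,U], \label{eqz}\\
\frac{\pd\Psi}{\pd\la_k}&=\big(zE_k-[E_k,\Gamma]\big)\Psi,\qquad k=1,\dots,n. \label{eqk}
\end{align}
Here $U={\rm diag}(\la_1,\dots,\la_n)$, $E_k=\pd U/\pd\la_k$, and the off-diagonal entries of $\Gamma$ are the rotation coefficients of the flat metric. The Riemann--Hilbert problem of the manifold is solved by the two solutions which behave as $\ee^{zU}$ at infinity in two complementary half-planes.

A point of a Hurwitz space is a Riemann surface $\surf$ with a meromorphic function $\la$. For Dubrovin's Frobenius structures on these spaces, Shramchenko \cite[Theorem 1]{Shr} showed that the two solutions are
\[
\Psi_{ij}(z)=\frac{1}{2\ii\sqrt\pi}\,\frac{1}{\sqrt z}\int_{\cC_j}\ee^{z\la(Q)}\,W(Q,P_i),
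\]
where $W$ is the canonical bidifferential, $P_i$ are the critical points of $\la$, and $\cC_j$ are suitable contours. This formula was later used to relate Hurwitz Frobenius manifolds to the topological recursion \cite{DNOPS}.

The proof in \cite{Shr} has several independent parts. Equation (\ref{eqz}) is deduced from the Rauch variational formulas and two lemmas on the unit and Euler vector fields. For (\ref{eqk}) the reader is referred to compatibility or to a similar computation. The asymptotics is found by the saddle-point method off the diagonal, and by a separate limiting argument on it. The treatment of the dual Fuchsian system in \cite{KS} rests on the same formulas and vector fields. Milanov's computation of the Gauss--Manin connection \cite[Proposition 4.6]{Mil} uses the Rauch formulas together with iterated residues.

The purpose of this paper is to replace these steps by a single expansion. Let $f$ be the column of meromorphic functions $W(\cdot,P_i)/d\la$. Near $P_j$,
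\[
f=\frac{e_j}{2x_j^3}+\frac{\Gamma e_j}{x_j}+\mbox{holomorphic},\qquad x_j=\sqrt{\la-\la_j},
\]
where $e_j$ is the $j$th standard basis vector. A diagonal matrix acts on the leading term as a scalar and produces a commutator with $\Gamma$ from the second term. This observation gives (\ref{eqz}) and (\ref{eqk}) together. The same two terms, integrated exactly over $\cC_j$, give the $j$th column of $(\Id+\Gamma/z)\ee^{zU}$, and one integration by parts bounds the remainder.

The identification of normalized differentials by their poles is classical. It was applied to the functions $W(\cdot,P_i)/d\la$ by Eynard \cite[Appendix B]{Eyn}. Closest to our treatment of (\ref{eqz}) is the work of Guo and Zhang \cite{GZ}, who use a comparison of poles to study the formal counterpart of this equation. Remark \ref{rmk_earlier} gives details.

The paper is organized as follows. Section \ref{sect_Hurwitz} fixes the notation and lists the classical facts we need. Section \ref{sect_solution} contains the theorem, its proof and two corollaries. In Section \ref{sect_example} the main identity is illustrated on a two-fold covering.

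\section{Hurwitz spaces}
\label{sect_Hurwitz}

\subsection{Coverings and local parameters}

Let $\surf$ be a compact Riemann surface of genus $g\ge 0$ with a canonical homology basis $\{a_\alpha,b_\alpha\}$. Let $\la$ be a non-constant meromorphic function on $\surf$ with poles $\infty_0,\dots,\infty_m$ of arbitrary orders $n_0+1,\dots,n_m+1$. We assume that the zeros $P_1,\dots,P_n$ of $d\la$ are simple and that the branch points $\la_j=\la(P_j)$ are distinct. The branch points are local coordinates on the Hurwitz space of such coverings.

As local parameters on $\surf$ we take $x_j=\sqrt{\la-\la_j}$ near $P_j$ (with a fixed choice of sign), $\la^{-1/(n_i+1)}$ near $\infty_i$, and $\la$ elsewhere. The symbol $\pd_k$ denotes the derivative with respect to $\la_k$ at fixed $\la$, and $d$ denotes the differential along $\surf$. Since $\la=\la_j+x_j^2$, the derivative of a function $u$ at fixed $x_j$ is
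\begin{equation}
\frac{\pd u}{\pd\la_k}\Big|_{x_j}=\pd_k u+\delta_{jk}\,\frac{du}{d\la}.
\label{chain}
\end{equation}

\subsection{The canonical bidifferential}

The bidifferential $W(P,Q)$ is symmetric, has zero $a$-periods, and its only singularity is a double pole on the diagonal with biresidue $1$. Put
\[
w_i(Q):=W(Q,P_i)=\frac{W(Q,P)}{dx_i(P)}\Big|_{P=P_i},\qquad w:=(w_1,\dots,w_n)^T .
\]
We use only the following classical facts (see, e.g., \cite{Fay}).
\begin{itemize}
\item[(a)] The differential $w_i$ has zero $a$-periods and is holomorphic outside $P_i$. At $P_i$ we have $w_i=(x_i^{-2}+O(1))\,dx_i$.
\item[(b)] A holomorphic differential on $\surf$ with zero $a$-periods vanishes.
\item[(c)] Apart from the term $x_i^{-2}dx_i$, the coefficient of $w_i$ in each of the above local parameters is jointly holomorphic in that parameter and in $\la_1,\dots,\la_n$.
\end{itemize}
Fact (c) is purely qualitative, and is already implicit in writing down (\ref{eqk}). It holds because the differentials with at most a double pole at $P_i$ form a space of constant dimension $g+1$, and hence a holomorphic vector bundle over the Hurwitz space \cite[Theorem 10.5.5]{GR}. By (a) and (b), $w_i$ is the unique solution in this space of $g+1$ linear equations with holomorphic coefficients.

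\subsection{Rotation coefficients}

The rotation coefficients of Dubrovin's Frobenius structures are $\Gamma_{ij}=\frac12W(P_i,P_j)$ for $i\neq j$, where both arguments are evaluated in the parameters $x_i$, $x_j$ \cite{KK}. The diagonal of $\Gamma$ does not enter (\ref{eqz}), (\ref{eqk}), so we may choose it freely. We let $2\Gamma_{ii}$ be the constant term of $w_i/dx_i$ at $P_i$. Then near $P_j$
\[
w=\big(x_j^{-2}e_j+2\Gamma e_j+O(x_j)\big)\,dx_j .
\]
Dividing by $d\la=2x_j\,dx_j$, we get for the meromorphic vector function $f:=w/d\la$ the expansion
\begin{equation}
f=\frac{e_j}{2x_j^3}+\frac{\Gamma e_j}{x_j}+h_j,\qquad h_j\ \mbox{holomorphic at}\ P_j .
\label{main}
\end{equation}
The functions $f$ and $\la f$ have no poles other than $P_1,\dots,P_n$. Indeed, at $\infty_i$ the differential $w$ is holomorphic, while $d\la$ and $d\la/\la$ have poles.

\section{Solution of the linear system}
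\label{sect_solution}

\subsection{Contours of integration}

Let $l$ be an oriented line through $z=0$ making an angle $\phi$ with the real axis. We assume that $l$ is {\it admissible}: ${\rm Re}\,\{\ee^{\ii\phi}(\la_i-\la_j)\}\neq0$ for $i\neq j$. The half-planes $\Pi^l$ and $\Pi^r$ to the left and to the right of $l$ are bisected by the rays $\arg z=\theta$ with $\theta=\phi+\pi/2$ and $\theta=\phi-\pi/2$, respectively. We treat both at once and drop the superscripts. With $s:=-\ee^{\ii\theta/2}$ we have
\[
\Pi=\{z\mid {\rm Re}\,(z/s^2)>0\},
\]
and admissibility means that $s^2(\la_i-\la_j)\notin\mathbb R$ for $i\neq j$. By $\sqrt z$ we denote the branch in $\Pi$ which equals $s$ at $z=s^2$.

The ray $\{\la_j-t^2/s^2\mid t\in\mathbb R\}$ contains no branch point other than $\la_j$. Its two lifts starting at $P_j$ therefore form a path $\gamma_j$ which joins two poles of $\la$ (possibly equal) and avoids all $P_k$ with $k\ne j$. The function $x_j$ continues analytically along $\gamma_j$, and we parametrize and orient this path by
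\begin{equation}
x_j=\ii t/s,\qquad -\infty<t<\infty .
\label{param}
\end{equation}
The contour $\cC_j$ is $\gamma_j$ with a small detour around $P_j$. The side of the detour is immaterial, since $\ee^{z\la}w$ has no residue at $P_j$. These are the oriented contours $\cC_j^{l/r}$ of \cite[Section 4.2]{Shr}. The branch of $\sqrt z$ is left implicit there; the other branch would change the sign of $\Psi$.

For fixed $j$ and $z\in\Pi$ we write
\[
I[\eta]:=\frac{1}{2\ii\sqrt\pi}\,\frac1{\sqrt z}\int_{\cC_j}\ee^{z\la}\,\eta .
\]
At the ends of $\cC_j$ the factor $\ee^{z\la}=\ee^{z\la_j}\ee^{-zt^2/s^2}$ has Gaussian decay, locally uniformly in $z$. Hence, for integrands of at most power growth in $t$, we may differentiate in $z$ under the integral sign and integrate by parts without boundary terms:
\begin{equation}
I[du]=-z\,I[u\,d\la].
\label{parts}
\end{equation}
This applies to all meromorphic functions and differentials on $\surf$ occurring below.

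\subsection{The theorem and its proof}

\begin{theorem}[Shramchenko \cite{Shr}]
\label{thm}
In each of the half-planes $\Pi=\Pi^l,\Pi^r$ the matrix
\[
\Psi_{ij}(z)=\frac{1}{2\ii\sqrt\pi}\,\frac{1}{\sqrt z}\int_{\cC_j}\ee^{z\la(Q)}\,W(Q,P_i)
\]
satisfies (\ref{eqz}) and (\ref{eqk}), and
\begin{equation}
\Psi(z)=\big(\Id+O(1/z)\big)\,\ee^{zU},\qquad z\to\infty,\quad z\in\Pi .
\label{asymp}
\end{equation}
\end{theorem}

We first show that the system holds, up to exact differentials, before any integration.

\begin{lemma}
\label{lemma}
The following identities hold on $\surf$:
\begin{align}
d\big((\la-U)f\big)+\big(V+\tfrac12\big)w&=0, \label{idz}\\
\pd_kw+E_k\,df+[E_k,\Gamma]\,w&=0. \label{idk}
\end{align}
\end{lemma}

{\it Proof.} Both left-hand sides are holomorphic outside $P_1,\dots,P_n$. For $\pd_kw$ this follows from (c), since the local parameters there do not involve the branch points. Both have zero $a$-periods: the $a$-cycles can be drawn with fixed projections to the $\la$-plane, so $\pd_k$ commutes with integration over them. By (b), it remains to show that there is no pole at any $P_j$.

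Near $P_j$ write $w=dF$, where $F=-e_j/x_j+G$ and $G$ is holomorphic in $x_j$ and in the branch points. Since $V=-[U,\Gamma]$, the left-hand sides of (\ref{idz}) and (\ref{idk}) are the differentials of
\begin{equation}
\big(\la f+\tfrac12F\big)-\big(Uf+[U,\Gamma]F\big)
\qquad\mbox{and}\qquad
\pd_kF+\big(E_kf+[E_k,\Gamma]F\big).
\label{prim}
\end{equation}
Let $\equiv$ denote equality modulo functions holomorphic at $P_j$. For any diagonal matrix $A$ we have $(A-A_{jj})e_j=0$ and $(A-A_{jj})\Gamma e_j=[A,\Gamma]e_j$. So (\ref{main}) gives $(A-A_{jj})f\equiv[A,\Gamma]e_j/x_j$, that is,
\begin{equation}
Af+[A,\Gamma]F\equiv A_{jj}f .
\label{key}
\end{equation}
Furthermore,
\[
\la f+\tfrac12F\equiv\la_jf,\qquad\qquad \pd_kF\equiv-\delta_{jk}f .
\]
The first relation holds because $x_j^2f\equiv e_j/(2x_j)$. The second is (\ref{chain}) for $u=F$, because the polar part of $F$ is constant at fixed $x_j$. Taking $A=U$ and $A=E_k$ in (\ref{key}), we see that both functions (\ref{prim}) are holomorphic at $P_j$. $\Box$

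\medskip
{\it Proof of Theorem \ref{thm}.} Let $\psi=I[w]$ be the $j$th column of $\Psi$.

{\it Equation (\ref{eqz}).} Apply $I$ to (\ref{idz}). By (\ref{parts}) and $f\,d\la=w$ we get $z\,I[(\la-U)w]=(V+\frac12)\psi$. Hence
\[
\frac{\pd\psi}{\pd z}=I[\la w]-\frac{\psi}{2z}=\Big(U+\frac1zV\Big)\psi .
\]

{\it Equation (\ref{eqk}).} Take $x_j$ as the variable of integration. Then neither the contour nor $d\la=2x_j\,dx_j$ depends on the branch points. By (c), $f$ is holomorphic in the branch points and locally uniformly bounded on the contour, so we may differentiate under the integral sign. By (\ref{chain}), the derivative of the integrand $\ee^{z\la}f\,d\la$ is $\ee^{z\la}\pd_kw+\delta_{jk}\,d(\ee^{z\la}f)$, and the exact term integrates to zero. Now (\ref{idk}) and (\ref{parts}) give
\[
\frac{\pd\psi}{\pd\la_k}=I[\pd_kw]=\big(zE_k-[E_k,\Gamma]\big)\psi .
\]

{\it Asymptotics.} Since $x_j$ is defined along all of $\gamma_j$, formula (\ref{main}) defines $h_j$ as a holomorphic function along $\gamma_j$, and there
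\[
w=\big(x_j^{-2}e_j+2\Gamma e_j\big)\,dx_j+h_j\,d\la .
\]
The Gaussian integral in the variable $t$ of (\ref{param}) and an integration by parts give
\[
\int_{\cC_j}\ee^{zx_j^2}\,dx_j=\frac{\ii\sqrt\pi}{\sqrt z},\qquad
\int_{\cC_j}\ee^{zx_j^2}\,\frac{dx_j}{x_j^2}=2z\int_{\cC_j}\ee^{zx_j^2}\,dx_j=2\ii\sqrt\pi\sqrt z .
\]
In the term with $h_j$ we use (\ref{parts}) and remove the detour. The result is the exact formula
\begin{equation}
\ee^{-z\la_j}\psi=e_j+\frac{\Gamma e_j}{z}-\frac{1}{2\ii\sqrt\pi\,z\sqrt z}\int_{\gamma_j}\ee^{zx_j^2}\,dh_j .
\label{exact}
\end{equation}
The number $K_j:=\int_{\gamma_j}\|dh_j\|$ is finite. Only the two tails of $\gamma_j$ need checking. There $x_j^{-1}$ and $x_j^{-3}$ have finite variation. So does $f$, because it is holomorphic at $\infty_i$ in the parameter $(\la-\la_j)^{-1/(n_i+1)}$, in which a tail is a straight segment. Since $|\ee^{zx_j^2}|\le1$ on $\gamma_j$, we conclude that
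\begin{equation}
\Big\|\Big(\Psi(z)\,\ee^{-zU}-\Id-\frac{\Gamma}{z}\Big)e_j\Big\|\le\frac{K_j}{2\sqrt\pi\,|z|^{3/2}}
\qquad\mbox{for all } z\in\Pi .
\label{bound}
\end{equation}
This proves (\ref{asymp}), uniformly in $\arg z$. $\Box$

\medskip
As in \cite[Theorem 2]{Shr}, it follows that $\Psi$ is a fundamental solution.

\begin{corollary}
We have $\det\Psi=\exp\{z\sum_k\la_k\}$, and $\Psi$ is the only solution of (\ref{eqz}) in $\Pi$ with the asymptotics (\ref{asymp}).
\end{corollary}

{\it Proof.} Since ${\rm tr}\,V=0$, the function $\det(\Psi\ee^{-zU})$ is independent of $z$, and it tends to $1$. Any other solution has the form $\Psi C$ with $C$ independent of $z$. If it satisfies (\ref{asymp}), then $\ee^{zU}C\ee^{-zU}\to\Id$ in $\Pi$. For $i\neq j$, admissibility provides a ray in $\Pi$ on which $\ee^{z(\la_i-\la_j)}$ is unbounded. Hence $C=\Id$. $\Box$

\begin{remark}
\label{rmk_earlier}
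{\rm Let us describe the relation of the argument to earlier work.

The components of (\ref{idk}) other than the $k$th read $\pd_kw_i=\Gamma_{ik}w_k$. They are special cases of the Rauch formulas, which are also proved by comparing singularities \cite{KK}. Here they are obtained together with the $k$th component and with (\ref{idz}), at no extra cost.

Identity (\ref{idz}) is a form of Dubrovin's Fuchsian system, and the passage from that system to (\ref{eqz}) by a Laplace transform is due to him \cite{2D,Painleve}. Eynard \cite[Appendix B]{Eyn} obtained a recursion for the functions $f_i$ and their derivatives from their poles and then took its Laplace transform. Guo and Zhang \cite[Definition 1.2, Lemma 1.3]{GZ} showed, by a comparison of poles, that the homogeneity of the formal $R$-matrix is equivalent to a global identity on the curve. We therefore claim no novelty for (\ref{idz}) itself. Subtracting leading terms and integrating by parts is a standard way to estimate a Laplace integral.

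What is added here is the derivation of all $n+1$ equations from the one congruence (\ref{key}), and of the asymptotics of all entries from the same expansion (\ref{main}), through the exact formula (\ref{exact}).}
\end{remark}

\subsection{Deformed Frobenius structures}

The proof also covers the deformations introduced in \cite{deform}. Let $\omega_\alpha$ be the $a$-normalized holomorphic differentials and $\B$ the Riemann matrix. For a constant symmetric matrix $\q$ with $\det(\B+\q)\neq0$, put
\[
W_\q(P,Q)=W(P,Q)-2\pi\ii\sum_{\alpha,\beta}(\B+\q)^{-1}_{\alpha\beta}\,\omega_\alpha(P)\,\omega_\beta(Q).
\]
The next statement is contained in \cite[Section 4.4]{Shr}.

\begin{corollary}
Theorem \ref{thm} remains true if $W$ is replaced by $W_\q$ both in $\Gamma$ and in $\Psi$. The resulting solution is $\Psi_\q=(\Id-{\bf T}_\q/z)\Psi$, where
$({\bf T}_\q)_{ik}=\pi\ii\sum_{\alpha,\beta}(\B+\q)^{-1}_{\alpha\beta}\,\omega_\alpha(P_i)\,\omega_\beta(P_k)$.
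\end{corollary}

{\it Proof.} Replace the $a$-periods by the combinations $\oint_{b_\alpha}+\sum_\beta\q_{\alpha\beta}\oint_{a_\beta}$. They vanish on $W_\q$, since $\oint_{b_\alpha}W=2\pi\ii\,\omega_\alpha$. They vanish on no nonzero holomorphic differential, since $\B+\q$ is invertible. Thus (a), (b) and (c) hold for $W_\q$, and the proof above applies unchanged.

Next, the differential $d(\omega_\beta/d\la)+\frac12\sum_k\omega_\beta(P_k)\,w_k$ is holomorphic and has zero $a$-periods, so it vanishes. By (\ref{parts}), $I[\omega_\beta]=\frac1{2z}\sum_k\omega_\beta(P_k)\Psi_{kj}$. Substituting this into $I[W_\q(\cdot,P_i)]$ gives the formula for $\Psi_\q$. $\Box$

\section{Example: a two-fold covering of genus zero}
\label{sect_example}

Let $\la=p+1/p$ on the Riemann sphere, so that $W=dp\,dp'/(p-p')^2$. The points $P_1,P_2$ are $p=1,-1$, with $\la_1=2$ and $\la_2=-2$. Choose the signs of the local parameters so that $dp/dx_1=1$ at $P_1$ and $dp/dx_2=\ii$ at $P_2$. Then
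\[
w_1=\frac{dp}{(p-1)^2},\qquad w_2=\frac{\ii\,dp}{(p+1)^2},\qquad \Gamma_{12}=\frac{\ii}{8},\qquad
V=\frac12\begin{pmatrix}0&-\ii\\ \ii&0\end{pmatrix}.
\]
One finds
\[
(\la-U)f=\frac{p}{p^2-1}\begin{pmatrix}1\\ \ii\end{pmatrix},\qquad
\big(V+\tfrac12\big)w=\frac{w_1-\ii w_2}{2}\begin{pmatrix}1\\ \ii\end{pmatrix}.
\]
In this case identity (\ref{idz}), and with it equation (\ref{eqz}), reduces to the partial fraction decomposition $2p/(p^2-1)=1/(p-1)+1/(p+1)$.

\end{document}
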